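\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cantor}{2^{\omega}}
\newcommand{\baire}{\omega^{\omega}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\ock}{\omega^{\mathrm{CK}}_1}
\newcommand{\hyp}{\mathsf{HYP}}
\newcommand{\lhyp}{\leq_{\hyp}}
\newcommand{\wl}[1]{#1\text{-}\mathsf{WL}}
\newcommand{\SNE}[1]{#1\text{-}\mathsf{SNE}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{Engulfing without listing: a short proof}
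\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller, Osso and Scott proved that, if a countable Turing ideal $\I$ is downward closed under $\lhyp$, then some $\I$-strongly null engulfing real computes no weak list of $\I$, even when joined with an element of $\I$. We give a short proof of this theorem. The real is the intersection of a decreasing sequence of closed sets coded in $\I$, and the one substantial fact we need from higher computability is Kleene's theorem that $\hyp$ is not $\Sigma^1_1$. We also derive the two listing theorems of the same authors from a single compactness argument.
\end{abstract}

\maketitle

\section{Introduction}

This paper simplifies the proof of a theorem of Miller, Osso and Scott \cite{MOS} about computable analogues of cardinal characteristics. In the framework of \cite{GKT} (see also \cite{BBNN, Rup}), a cardinal in Cicho\'n's diagram and a countable Turing ideal $\I$ together determine a class of oracles. For the additivity of measure this is the class $\SNE{\I}$ of \emph{$\I$-strongly null engulfing} reals. These are the reals which, with help from $\I$, compute a Schnorr null set covering every Schnorr null set coded in $\I$.

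One way to engulf is to compute a \emph{weak list} of $\I$, that is, a real which has every element of $\I$ among its columns. We write $\wl{\I}$ for the class of reals which can do so with help from $\I$. For the ideal of computable functions there is no other way: engulfing reals are dominating, and dominating reals list the computable functions by a theorem of Jockusch \cite{Joc}. It is shown in \cite{MOS} that the same holds for the ideal generated by the iterated jumps below any computable ordinal. For $\hyp$ the question was left open by Greenberg and Osso \cite{GO}. It is settled by \cite[Theorem 5.1]{MOS}, the result that we reprove.

\begin{theorem*}[Theorem \ref{thm:sep}]
If $\I$ is a countable Turing ideal which is downward closed under $\lhyp$, then $\wl{\I} \subsetneq \SNE{\I}$.
\end{theorem*}

The proof in \cite{MOS} uses a version of amoeba forcing whose conditions carry a $\Sigma^1_1$ class of names for open sets of a prescribed measure. The generic open set is converted into a Schnorr name by means of translations and the 0-1 law. To defeat a functional which cannot be forced to diverge, the authors define two $\Sigma^1_1$ sets from the forcing, prove them disjoint, and separate them. They then adjust the measure of a stem to show that no column can be forced to equal a jump lying above the separator.

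Our conditions are just closed sets coded in $\I$, subject to a largeness requirement and ordered by inclusion. No forcing relation is needed, and the diagonalization comes down to one observation. Unless a functional can be made partial, a stem and a column number leave at most one candidate for the content of that column. The candidates therefore form a $\Sigma^1_1$ set of hyperarithmetical reals. As $\hyp$ is not $\Sigma^1_1$, some hyperarithmetical real is not a candidate, and this real is not listed.

Several ingredients are not new. From \cite{MOS} we keep the plan of forcing divergence whenever possible, the use of witnesses from outside $\I$, and the amalgamation of two witnesses with a common stem. The coding of null sets in Section \ref{sec:prelim} goes back to Bartoszy\'nski \cite{Bar}, and our boxes are a variant of the conditions of localization forcing (see \cite{BJ}). Mildenberger and Shelah \cite[Section 2]{MS} already used the compatibility of such conditions to show that a ground model real computed by the generic is hyperarithmetical. What differs from \cite{MOS} is the choice of conditions and the argument with $\Sigma^1_1$ singletons.

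The separation is proved in Section \ref{sec:sep}. Section \ref{sec:list}, which is independent of it, gives a common short proof of the other two theorems announced in \cite{MOS}. No result of \cite{MOS} or \cite{GO} is used in any proof below.

\section{Preliminaries}\label{sec:prelim}

We write $\lambda$ for Lebesgue measure on $\cantor$, and $\sigma \prec x$ when the string $\sigma$ is an initial segment of $x$. The $m$-th column of $x \in \baire$ is the function $x^{[m]}(n)=x(\langle m,n\rangle)$. A Turing ideal is a nonempty subset of $\baire$ closed under $\oplus$ and downward closed under $\leq_\T$. We let $\hyp(z)$ be the set of $g \in \baire$ with $g \lhyp z$, that is, the set of $\Delta^1_1(z)$ functions. We use two classical facts, valid for every $z$.
\begin{itemize}
\item[(H1)] If $\{g\}$ is $\Sigma^1_1(z)$, then $g \in \hyp(z)$.
\item[(H2)] (Kleene) The set $\hyp(z)$ is not $\Sigma^1_1(z)$.
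\end{itemize}
The first is immediate, since $g(n)=k$ holds iff some member of $\{g\}$ has value $k$ at $n$, iff every member does. For the second, see \cite[Section 4D]{Mos}. General background is in \cite{Sac}.

\subsection{Basic definitions}

The following notions are those of \cite{MOS}. A \emph{Schnorr name} consists of enumerations of open sets $U_k \subseteq \cantor$ as unions of basic clopen sets, together with fast Cauchy sequences for the numbers $\lambda(U_k)$, where $\lambda(U_k) \to 0$. It names the \emph{Schnorr null set} $\bigcap_k U_k$.

\begin{definition}
Let $\I$ be a countable Turing ideal. A real $x$ \emph{$\I$-computes} $y$ if $y \leq_\T z \oplus x$ for some $z \in \I$. A real $y$ is a \emph{weak list} of $\I$ if $\I \subseteq \{y^{[m]} : m \in \omega\}$, and a \emph{list} of $\I$ if equality holds.

The class $\wl{\I}$ consists of the reals which $\I$-compute a weak list of $\I$. The class $\SNE{\I}$ consists of the reals which $\I$-compute a Schnorr name for a set containing every Schnorr null set with a name in $\I$.
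\end{definition}

\subsection{Sequences of clopen sets}

Fix an effective bijection between $\omega$ and the clopen subsets of $\cantor$, so that elements of $\baire$ are sequences of clopen sets. We work in the $\Pi^0_1$ class
\[
\X=\{x \in \baire : \forall n \,\, \lambda(x(n)) \leq 2^{-n}\}.
\]
A sequence $t \in \baire$ is \emph{thin} if $2^n\lambda(t(n)) \to 0$. The termwise union $t \cup u$ of two thin sequences is thin. We say that $x$ \emph{captures} $u$ if $u(n) \subseteq x(n)$ for all but finitely many $n$.

\begin{lemma}\label{lem:capture}
If $x \in \X$ captures every $u \in \I$ such that $\lambda(u(n)) \leq 4^{-n}$ for all $n$, then $x$ computes a Schnorr name witnessing that $x \in \SNE{\I}$.
\end{lemma}

\begin{proof}
Let $V_k=[0^k] \cup \bigcup_{n>k}x(n)$, where the cylinder $[0^k]$ only serves to make $V_k$ nonempty. The terms with $n>l$ contribute measure at most $2^{-l}$. So $\lambda(V_k) \to 0$, and $x$ computes a Schnorr name for $\bigcap_k V_k$.

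Let $N=\bigcap_k U_k$ have a Schnorr name in $\I$. All computations below are relative to this name. Passing to a subsequence, which can only enlarge $N$, we may assume $\lambda(U_k)<2^{-k}$. Split each $U_k$ effectively into a sequence of disjoint, possibly empty, clopen sets, and arrange all the pieces in one sequence $\langle D_j : j \in \omega\rangle$. Every point of $N$ lies in $D_j$ for infinitely many $j$, and $\sum_j \lambda(D_j)=\sum_k\lambda(U_k)$ is finite and computable. We can thus compute $j_0<j_1<\cdots$ with $\sum_{j \geq j_n}\lambda(D_j)<4^{-n}$. Put $u(n)=\bigcup_{j_n \leq j<j_{n+1}}D_j$. Then $u \in \I$, so $x$ captures $u$. Every point of $N$ lies in $u(n)$ for infinitely many $n$, hence in $\bigcap_k V_k$.
\end{proof}

This gives the known inclusion in the theorem (cf.\ \cite{Rup, BBNN}).

\begin{corollary}\label{cor:incl}
For every countable Turing ideal $\I$, we have $\wl{\I} \subseteq \SNE{\I}$.
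\end{corollary}

\begin{proof}
Given a weak list $y$ of $\I$, let $x(n)$ be the union of those sets $y^{[m]}(n)$ with $m<2^n$ whose measure is at most $4^{-n}$. Then $x \leq_\T y$, and Lemma \ref{lem:capture} applies to $x$.
\end{proof}

\section{Separating $\wl{\I}$ from $\SNE{\I}$}\label{sec:sep}

We first introduce a notion of largeness for subsets of $\X$. It makes no reference to the ideal.

\begin{definition}
For an initial segment $\sigma$ of an element of $\X$ and a thin sequence $t$, let
\[
[\sigma,t]=\{x \in \X : \sigma \prec x \ \land\ \forall n \geq |\sigma| \,\, (t(n) \subseteq x(n))\}.
\]
We call $[\sigma,t]$ a \emph{box with stem $\sigma$} if $\lambda(t(n)) \leq 2^{-n-1}$ for all $n \geq |\sigma|$. A subset of $\X$ is \emph{large} if it contains a box, and \emph{small} otherwise.
\end{definition}

The space $\X$ is itself a box, with empty stem. A box $[\sigma,t]$ is nonempty, since it contains $\sigma$ continued by the values of $t$.

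\begin{lemma}\label{lem:box}
Let $[\sigma,t]$ be a box.
\begin{enumerate}
\item If $x \in [\sigma,t]$ and $u$ is thin, then $[x\res k,t \cup u]$ is a box contained in $[\sigma,t]$ for all sufficiently large $k$.
\item If $[\sigma,u]$ is a box with the same stem, then $[\sigma,t] \cap [\sigma,u]$ is large.
\item The members of $[\sigma,t]$ which differ from $t$ in only finitely many places are dense in $[\sigma,t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inclusion holds whenever $k \geq |\sigma|$. As $t \cup u$ is thin, the bound required of a box holds for all sufficiently large $k$.

(2) Continue $\sigma$ by the sets $t(n) \cup u(n)$, which have measure at most $2^{-n}$. This gives a point $x$ of both boxes. By (1), for large $k$ the box $[x\res k,t \cup u]$ is contained in both.

(3) If $x \in [\sigma,t]$ and $k \geq |\sigma|$, then $x \res k$ continued by $t(k),t(k+1),\dots$ lies in $[\sigma,t]$.
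\end{proof}

\begin{theorem}\label{thm:sep}
If $\I$ is a countable Turing ideal which is downward closed under $\lhyp$, then $\wl{\I} \subsetneq \SNE{\I}$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:incl}, it is enough to find $x \in \SNE{\I} \setminus \wl{\I}$. Call a subset of $\X$ \emph{$\I$-closed} if it is $\Pi^0_1(z)$ for some $z \in \I$. A \emph{condition} is a large $\I$-closed set. We stress that a box witnessing largeness need not be coded in $\I$. By a \emph{functional} we mean a partial map $x \mapsto \Phi_e(z \oplus x)$ with $e \in \omega$ and $z \in \I$.

The first claim lets us capture a thin sequence and avoid a small closed set.

\begin{claim}\label{cl:avoid}
Let $C$ be a condition, $F \subseteq \X$ a small closed set, and $u \in \I$ thin. There are arbitrarily long $\tau$ such that $C \cap [\tau,u]$ is a condition disjoint from $F$.
\end{claim}

\begin{proof}[Proof of claim]
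Take a box $[\sigma,t] \subseteq C$. As $F$ is small, there is $x \in [\sigma,t] \setminus F$. Let $\tau$ be any sufficiently long initial segment of $x$. Since $F$ is closed, $\tau$ has no extension in $F$. The set $C \cap [\tau,u]$ is $\I$-closed, and by Lemma \ref{lem:box}(1) it contains the box $[\tau,t \cup u]$.
\end{proof}

The second claim finds the real which a given functional will fail to list.

\begin{claim}\label{cl:miss}
Let $C$ be a condition and $\Phi$ a functional such that $\{x \in C : \Phi(x)(j)\mathord{\uparrow}\}$ is small for every $j$. Then there is $g \in \I$ such that, for every $m$, the set
\[
C(m,g)=\{x \in C : \forall n \,\, (\Phi(x)(\langle m,n\rangle)\mathord{\downarrow} \rightarrow \Phi(x)(\langle m,n\rangle)=g(n))\}
\]
is small.
\end{claim}

\begin{proof}[Proof of claim]
Fix $z \in \I$ such that $C$ is $\Pi^0_1(z)$ and $\Phi$ is computable relative to $z$. Let
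\[
K_{\sigma,m}=\{g \in \baire : C(m,g) \text{ contains a box with stem } \sigma\},
\qquad K=\bigcup_{\sigma,m}K_{\sigma,m}.
\]
We have to find some $g \in \I \setminus K$.

The set $C(m,g)$ is $\Pi^0_1(z \oplus g)$, uniformly in $m$ and $g$. By Lemma \ref{lem:box}(3), it contains a box $[\sigma,t]$ as soon as it contains those members of the box which are finite modifications of $t$. Hence ``$[\sigma,t]$ is a box contained in $C(m,g)$'' is arithmetical in $t$, $g$ and $z$. So the sets $K_{\sigma,m}$ are uniformly $\Sigma^1_1(z)$, and $K$ is $\Sigma^1_1(z)$.

Each $K_{\sigma,m}$ has at most one element. Indeed, suppose that $g,h \in K_{\sigma,m}$ and $g(n) \neq h(n)$. Then $C(m,g) \cap C(m,h)$ is large by Lemma \ref{lem:box}(2), and $\Phi(x)(\langle m,n\rangle)$ diverges for every $x$ in this set, contrary to the hypothesis.

By (H1), it follows that $K \subseteq \hyp(z)$. By (H2), the inclusion is proper. As $\hyp(z) \subseteq \I$, any $g \in \hyp(z) \setminus K$ will do.
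\end{proof}

Since $\I$ is countable, we can enumerate the functionals as $\langle \Psi_s : s \in \omega\rangle$, the thin sequences in $\I$ as $\langle u_s : s \in \omega\rangle$, and the small $\I$-closed sets as $\langle F_s : s \in \omega\rangle$. We define conditions $\X=C_0 \supseteq C_1 \supseteq \cdots$, passing from $C_s$ to $C_{s+1}$ in two steps.
\begin{itemize}
\item[(a)] If $\{x \in C_s : \Psi_s(x)(j)\mathord{\uparrow}\}$ is large for some $j$, let $C'_s$ be one such set. Otherwise let $C'_s=C_s$. In both cases $C'_s$ is a condition.
\item[(b)] By Claim \ref{cl:avoid}, choose $\tau_s$ of length at least $s$ such that $C_{s+1}=C'_s \cap [\tau_s,u_s]$ is a condition disjoint from $F_s$.
\end{itemize}
The sets $C_s$ are nonempty closed subsets of $\baire$ whose diameters tend to $0$, so they have a common point $x$. This $x$ captures every $u_s$, so $x \in \SNE{\I}$ by Lemma \ref{lem:capture}.

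Suppose that $\Psi_s(x)$ is total. Then the first alternative in (a) failed at stage $s$, so Claim \ref{cl:miss} applies to $C_s$ and $\Psi_s$ and gives some $g \in \I$. For each $m$, the set $C_s(m,g)$ is small and $\I$-closed. It is therefore one of the sets $F_r$, and does not contain $x$. As $x \in C_s$, this means that $\Psi_s(x)^{[m]} \neq g$. So $\Psi_s(x)$ is not a weak list of $\I$, and we conclude that $x \notin \wl{\I}$.
\end{proof}

\begin{remark}
Closure under $\lhyp$ was used only in the last line of the proof of Claim \ref{cl:miss}. So $\wl{\I} \subsetneq \SNE{\I}$ holds for every countable Turing ideal $\I$ which is not contained in a $\Sigma^1_1(z)$ subset of $\hyp(z)$ for any $z \in \I$. This includes every countable Turing ideal with no $\lhyp$-greatest element, whether or not it is closed under the jump.
\end{remark}

\section{When domination yields a list}\label{sec:list}

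We now derive the two positive theorems of \cite{MOS} from one proposition. Its proof combines two known devices. One is that a $\Pi^0_1$ singleton in $\baire$ can be computed, by compactness, from any function majorizing it (see \cite{JM}). The other, used in \cite{Joc, MOS}, is to try all finite corrections of a dominating function and to output zeros when a guess is refuted.

We cite two standard results about Kleene's $\ko$. First, there is a $\Pi^0_2$ predicate $H$ such that, for each $a \in \ko$, the iterated jump $\emptyset^{(a)}$ is the only set $Y$ satisfying $H(a,Y)$ \cite[Theorem II.4.2]{Sac}. Second, by the Spector--Gandy theorem \cite[Theorem III.3.5]{Sac}, there is an arithmetical predicate $A$ such that $a \in \ko$ iff $A(a,g)$ holds for some $g \in \hyp$.

\begin{proposition}\label{prop:list}
Let $E \subseteq \ko$ be nonempty and $\Sigma^0_2(x)$, and let $\J$ be the set of functions computable from $\emptyset^{(a)}$ for some $a \in E$. If $x$ computes a function $f$ dominating every element of $\J$, then $x$ computes a list of $\J$.
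\end{proposition}

\begin{proof}
Write the $\Pi^0_2$ statement ``$Y \in \cantor$, $H(a,Y)$ and $g=\Phi_e(Y)$'' in the form $\forall n \, \exists s \, R$, with $R$ computable. Consider the reals $g \oplus (Y \oplus w)$ such that, for every $n$, $w(n)$ is the least witness $s$ for $n$. They are the paths of a tree $T_{a,e}$ which is computable uniformly in $a$ and $e$. For $a \in \ko$, this tree has no path if $\Phi_e(\emptyset^{(a)})$ is partial. Otherwise it has exactly one, which is computable from $\emptyset^{(a)}$ and has even part $\Phi_e(\emptyset^{(a)})$.

Choose $Q \leq_\T x$ such that $a \in E$ iff $\exists k \, \forall n \, Q(a,k,n)$. For $i=\langle a,e,k,c\rangle$, let
\[
S_i=\{\tau \in T_{a,e} : \forall n<|\tau| \,\, (\tau(n) \leq f(n)+c \ \land\ Q(a,k,n))\}.
\]
The levels of this tree are finite, and $x$ computes them uniformly. If $S_i$ has a path then $a \in E$, so $S_i$ has at most one path. By K\"onig's lemma, for each $n$ there is a level $l>2n$ of $S_i$, possibly empty, whose strings all have the same value at $2n$. Let $y^{[i]}(n)$ be this value for the first such level, or $0$ if that level is empty. Then $y$ is total and $y \leq_\T x$.

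If $S_i$ has a path, then $y^{[i]}=\Phi_e(\emptyset^{(a)})$ with $a \in E$. If not, then $S_i$ is finite and $y^{[i]}$ is eventually $0$. So every column of $y$ is in $\J$. Conversely, let $a \in E$ and let $\Phi_e(\emptyset^{(a)})$ be total. The path of $T_{a,e}$ is in $\J$, so it is dominated by $f$ and is a path of $S_i$ for suitable $k$ and $c$. Hence $\Phi_e(\emptyset^{(a)})$ is a column of $y$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.8]{MOS}}]
Let $0<\alpha<\ock$, and let $\I_\alpha$ be the ideal of functions computable from $\emptyset^{(\beta)}$ for some $\beta<\alpha$. Every function which dominates all elements of $\I_\alpha$ computes a list of $\I_\alpha$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:list} to the c.e.\ set $E=\{b : b<_{\ko}a\}$, where $a$ is a notation for $\alpha$.
\end{proof}

In \cite{MOS}, the right-to-left direction of the last theorem is credited to Greenberg and Turetsky.

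\begin{theorem}[{\cite[Theorem 4.1]{MOS}}]
A real $x$ computes a list of $\hyp$ iff $x$ computes a function dominating every element of $\hyp$ and $\ko$ is $\Sigma^0_2(x)$.
\end{theorem}

\begin{proof}
From right to left, apply Proposition \ref{prop:list} to $E=\ko$. Conversely, let $y \leq_\T x$ be a list of $\hyp$. The function $n \mapsto \max_{m \leq n}y^{[m]}(n)$ dominates every element of $\hyp$. We may take the Spector--Gandy predicate $A$ to be $\Pi^0_1$, by coding into $g$ its least-witness Skolem functions, which are arithmetical in $g$. Then $a \in \ko$ iff $\exists m \, A(a,y^{[m]})$, and this is $\Sigma^0_2(x)$.
\end{proof}

\end{document}
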